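\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title[Weakly complete surfaces without real analyticity]{Weakly complete surfaces without real analyticity:\\ classification, minimal kernels and Levi currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the noncompact complex surfaces that admit a continuous plurisubharmonic exhaustion $\phi$. Such a surface is a modification of a Stein space, or is proper over a Riemann surface, or is, away from the minimum set of $\phi$, a union of compact levels of a pluriharmonic function whose regular levels have dense leaves. This extends the classification of Mongodi, Slodkowski and Tomassini, which requires a real analytic exhaustion. We also determine all Levi currents, and show that they are closed. It follows that the minimal kernel is an analytic set, that it does not depend on the regularity class, and that it equals the union of the supports of the Levi currents outside the interior of the minimum set of $\phi$. This strengthens the main theorem of Bianchi and Mongodi for surfaces. No K\"ahler assumption is made.
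\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected noncompact complex surface which is \emph{weakly complete}: it has a continuous plurisubharmonic (psh) exhaustion $\phi\colon X\to\R$. We put
\[
X_c=\{\phi<c\},\qquad M=\{\phi=\min\phi\},
\]
and we denote by $E$ the union of all compact complex curves in $X$.

For $0\le k\le\infty$, the \emph{minimal kernel} $\Sigma^k$ of Slodkowski and Tomassini \cite{ST} is the set of points near which no psh exhaustion of class $C^k$ is strictly psh. Psh functions are constant on connected compact curves, so
\[
E\subset\Sigma^0\subset\Sigma^k\subset\Sigma^\infty .
\]
A \emph{Levi current}, in the sense of Sibony \cite{Si}, is a nonzero positive current $T$ of bidimension $(1,1)$ such that $dd^cT=0$ and $T\wedge dd^cv=0$ for every continuous psh function $v$ on $X$. We shall use this product only when $v$ is smooth or $T$ is closed; in the second case it is $dd^c(vT)$. Let $F$ be the union of the supports of all Levi currents.

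\subsection*{Previous results}
Bianchi and Mongodi \cite[Theorem 1.1]{BM} proved, in every dimension, that $F\subset\Sigma^k$, that a compact support of a Levi current is a local maximum set, and that every compact local maximum set carries a Levi current. For surfaces their theorem has two further parts. Let $\phi$ be of class $C^k$ and let $Y$ be a regular component of $\{\phi=c\}$.
\begin{enumerate}
\item[(3)] Suppose that $k\ge4$, that $\Sigma^k$ contains an open subset of $Y$, and that the differentials of the $C^k$ psh functions span a plane at some point of this subset. Then $X$ is a union of compact curves.
\item[(4)] Suppose that $k\ge2$ and $Y\subset\Sigma^k$. Then, for some $c'<c$, the component of $\phi^{-1}([c',c])$ containing $Y$ lies in $F$.
\end{enumerate}
They ask whether local maximum sets, and in particular the sets $\Sigma^k\cap\{\phi=c\}$, are filled by supports of Levi currents \cite[Remark 1.2]{BM}; see also \cite{BM2}. They also record the question whether $\Sigma^k$ depends on $k$.

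More is known when $X$ has a \emph{real analytic} psh exhaustion. Mongodi, Slodkowski and Tomassini \cite{MST} showed that $X$ is then a modification of a Stein space, or proper over a curve, or of Grauert type. In the last case $X$ or a double cover has a proper pluriharmonic function whose regular levels have dense leaves. The description of Levi currents in \cite[Section 6]{BM} rests on this result. Mongodi and Slodkowski \cite{MS} extended the classification to weakly complete domains inside such surfaces.

Without real analyticity, Ohsawa \cite{Oh} proved that a weakly complete surface with a nonconstant holomorphic function is holomorphically convex. Chen and Xiao \cite{CX} recently proved that a normal surface with a psh exhaustion has a smooth one. A real analytic one need not exist, by an example of Brunella \cite{Br,MST}. Dieu and Thao \cite{DT} recently showed that compactly supported Levi currents are closed on certain domains in two-dimensional tori.

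\subsection*{New results}
A \emph{tube} is a connected complex surface $W$ with a proper pluriharmonic function $h\colon W\to I$ onto an open interval. The regular levels of $h$ are compact real analytic Levi-flat hypersurfaces. We call $W$ a \emph{Grauert tube} if all levels of $h$ are connected and every leaf of every regular level is dense in that level.

\begin{mainthm}\label{A}
Let $X$ be a connected noncompact complex surface with a continuous psh exhaustion $\phi$. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $X$ is a proper modification of a Stein space, that is, $X$ is holomorphically convex and its Remmert reduction has dimension two.
\item[(II)] There is a proper holomorphic map with connected fibres from $X$ onto an open Riemann surface.
\item[(IIIa)] $X$ is a Grauert tube.
\item[(IIIb)] $X\setminus M$ is a Grauert tube, on which $\phi$ is a strictly increasing function of $h$.
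\end{enumerate}
In cases {\rm(IIIa)} and {\rm(IIIb)}, every psh function on the tube is a convex function of $h$. For every $0\le k\le\infty$, we have $\Sigma^k=E$ in case {\rm(I)} and $\Sigma^k=X$ in the other cases.
\end{mainthm}

\begin{mainthm}\label{B}
Every Levi current on $X$ is closed. More precisely, the Levi currents are exactly the nonzero currents of the form
\[
\sum_i\lambda_i[C_i]\quad\text{in case {\rm(I)}},\qquad\qquad
\sum_i\lambda_i[C_i]+dd^cv\quad\text{in the other cases}.
\]
Here the $C_i$ are compact irreducible curves, $\lambda_i\ge0$, the sum is countable with locally finite mass, and $v$ is any psh function on $X$.
\end{mainthm}

\begin{maincor}\label{C}
\leavevmode
\begin{enumerate}
\item[(a)] The set $\Sigma=\Sigma^k$ is independent of $k$. It is either $X$ or an analytic set of dimension at most one. If some continuous psh function on $X$ is strictly psh near one point, then $X$ is a proper modification of a Stein space.
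\item[(b)] We have $\Sigma\setminus\inte M\subset F\subset\Sigma$, and $F=\Sigma$ in cases {\rm(I)}, {\rm(II)} and {\rm(IIIa)}. For every $c>\min\phi$, the set $\Sigma\cap\{\phi=c\}$ is empty or is exactly the support of a Levi current.
\item[(c)] Suppose that $\Sigma$ is not contained in a countable union of compact curves, and that two $C^1$ psh functions on $X$ have linearly independent differentials at some point. Then $X$ is of type {\rm(II)}.
\end{enumerate}
\end{maincor}

Part (c) contains statement (3). Parts (a) and (b) replace statement (4) by a global one that needs no regularity: if $\Sigma^k$ contains a piece of real hypersurface, however small, then $\Sigma^k=X$ and $F\supset X\setminus\inte M$. Part (b) answers the question of \cite{BM} on levels, for surfaces and all levels above the minimum.

We do not decide whether $F$ must contain $\inte M$ in case (IIIb), and we make no claim in higher dimension. Case (IIIb) cannot be omitted. Surfaces of the other types have real analytic psh exhaustions, so Brunella's example is of type (IIIb). Theorem \ref{A} also implies that $X$ has a smooth psh exhaustion. That consequence is due to \cite{CX}, whose result we do not use.

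\subsection*{Method}
The main step is Theorem \ref{pot}. It says that a compactly supported positive $dd^c$-closed current with no mass on curves has a psh potential vanishing on the boundary of a sublevel set. We approximate the current by smooth positive forms, solve a linear Dirichlet problem, and apply a Hodge index identity whose boundary term is controlled by pseudoconvexity. Duality and Hodge index arguments for $dd^c$-closed forms on compact surfaces are due to Lamari \cite{La} and Buchdahl \cite{Bu}. Producing pluriharmonic functions from a Dirichlet problem goes back, on K\"ahler manifolds, to Grauert and Riemenschneider \cite{GR}; see also Napier and Ramachandran \cite{NR}.

\section{Preliminaries}

Let $d^c=i(\bar\partial-\partial)$. Fix a Hermitian metric $\omega$ on $X$, put $dV=\omega^2$, and define $\Delta$ by $\Delta u\,dV=dd^cu\wedge\omega$. This elliptic operator has no term of order zero, so it satisfies the maximum principle. By the Fredholm alternative, the Dirichlet problems for $\Delta$ and for its formal adjoint $\Delta^*$ are uniquely solvable on every smoothly bounded relatively compact open set. Smooth data give solutions that are smooth up to the boundary. With a suitable normalization of the norm, real $(1,1)$-forms satisfy
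\begin{equation}\label{prim}
\gamma\wedge\omega=0\quad\Longrightarrow\quad\gamma\wedge\gamma=-|\gamma|^2\,dV .
\end{equation}

A \emph{sublevel domain} is a connected component $\Omega$ of some $X_c$. It is noncompact and weakly complete, with exhaustion $1/(c-\phi)$. It contains every connected compact analytic set that it meets. Every compact subset of $X$ lies in a sublevel domain.

\begin{lemma}\label{ext}
If a continuous psh function $v$ on a sublevel domain is strictly psh near a point $x$, then $x\notin\Sigma^0$.
\end{lemma}

\begin{proof}
Extend $v$ by $0$ to the other components of $X_c$. Take $\phi(x)<c_1<c_2<c$. Choose an increasing affine function $\ell$ with $\ell(\phi(x))<v(x)$ and $\ell(\phi)>v$ on $\{c_1\le\phi\le c_2\}$. The function equal to $\max(v,\ell(\phi))$ on $X_{c_2}$ and to $\ell(\phi)$ elsewhere is a continuous psh exhaustion. It equals $v$ near $x$.
\end{proof}

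The next two lemmas are known. We prove them in the form needed here. The first is the regularization of Richberg \cite{Ri} and Demailly \cite{D1}, near a compact subset of an open manifold.

\begin{lemma}\label{reg}
Let $K$ be a compact subset of an open set $D\subset X$, and let $\eta>0$.
\begin{enumerate}
\item[(a)] Near $K$ there is a smooth function $\rho$ with $|\rho-\phi|\le\eta$ and $dd^c\rho\ge-\eta\omega$.
\item[(b)] Let $\beta$ be a smooth real $(1,1)$-form and $\psi$ a real distribution on $D$ with $\beta+dd^c\psi\ge0$. There are a neighbourhood $U$ of $K$, a closed analytic set $Z\subset U$ of dimension at most one, and a smooth function $\psi'$ on $U\setminus Z$, tending to $-\infty$ at $Z$, such that $\beta+2\eta\omega+dd^c\psi'\ge0$ on $U\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take finitely many coordinate balls $B_i'\Subset B_i''\Subset B_i\Subset D$ with $K\subset U:=\bigcup B_i'$. Take $\chi_i\in C_c^\infty(B_i'')$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_i'$. Choose $0<\tau<\eta/7$ such that $4\tau\,dd^c\chi_i\ge-\eta\omega$ for all $i$.

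We use the following gluing procedure. Suppose that $Z$ is closed, that $\psi_i$ is smooth on $B_i''\setminus Z$ with $dd^c\psi_i\ge\gamma$, and that $|\psi_i-\psi_l|\le\tau$ on overlaps. On $U\setminus Z$ take the regularized maximum, with parameter $\tau$, of the functions $\psi_i+4\tau\chi_i$ \cite[Lemma I.5.18]{D2}. Near $U\cap\partial B_i''$ the $i$th function is at least $3\tau$ below another one, so it does not contribute. The result is therefore smooth. Its $dd^c$ is at least $\gamma-\eta\omega$, and it differs from each $\psi_i$ by at most $6\tau$. Applying this to local convolutions of $\phi$ proves (a).

For (b), take the balls so small that there are quadratic polynomials $q_i$ with $\beta\le dd^cq_i\le\beta+\eta\omega$ on $B_i$. Then $v_i=\psi+q_i$ is given by a psh function. For $p>0$ put
\[
P_i(x)=\sup\Big\{|f(x)|^2:\ f\in\mathcal O(B_i),\ \int_{B_i}|f|^2e^{-pv_i}dV\le1\Big\},
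\qquad \psi_i=\frac1p\log P_i-q_i .
\]
The Bergman kernel $P_i$ is a locally uniformly convergent sum of squared moduli of holomorphic functions. It is not identically zero, by the H\"ormander--Bombieri theorem \cite[Section 4.4]{Ho}. Off its zero set, $\psi_i$ is smooth and $dd^c\psi_i\ge-\beta-\eta\omega$.

Let $x\in B_i''\cap B_l''$. For small $r$, independent of $x$, the ball $B(x,r)$ in the coordinates $z$ of $B_l$ lies in $B_i\cap B_l$. Let $\chi$ be a standard cut-off function on this ball, equal to $1$ on $B(x,r/2)$. Given $f$ as in the definition of $P_i$, solve $\bar\partial g=f\bar\partial\chi$ on $B_l$ with H\"ormander's estimate for the weight $pv_l+4\log|z-x|$. Then $g(x)=0$. So $\tilde f=\chi f-g$ is holomorphic on $B_l$, satisfies $\tilde f(x)=f(x)$, and
\[
\int_{B_l}|\tilde f|^2e^{-pv_l}dV\le C_r\int_{B(x,r)}|f|^2e^{-pv_l}dV\le C_r\,e^{p(q_i(x)-q_l(x)+Cr)} .
\]
The constants do not depend on $p$ or $x$, and $C$ does not depend on $r$. Hence
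\[
\psi_l\ge\psi_i-Cr-p^{-1}\log C_r\quad\text{on }B_i''\cap B_l''.
\]
In particular the zero sets of the $P_i$ agree on these overlaps and define an analytic set $Z$. Taking $r$ small and then $p$ large gives $|\psi_i-\psi_l|\le\tau$ off $Z$, and we glue.
\end{proof}

Let $\mathcal H$ be the cone of positive $dd^c$-closed $(1,1)$-currents with compact support in $X$. For $T\in\mathcal H$ we have $\int T\wedge dd^cf=0$ whenever $f$ is smooth near $\supp T$. We call $T\in\mathcal H$ \emph{diffuse} if it has no mass on any compact curve. Thus diffuse currents have compact support by definition. The next lemma is a special case of results of Bassanelli \cite{Ba}.

\begin{lemma}\label{cut}
Let $T\in\mathcal H$, and let $Z$ be a closed analytic subset of dimension at most one in a neighbourhood of $\supp T$. Then $\mathbf 1_ZT$ is a nonnegative combination of currents of integration on compact irreducible curves in $Z$. In particular, $\mathbf 1_ZT=0$ if $T$ is diffuse. Every $T\in\mathcal H$ can be written $T=\sum\lambda_i[C_i]+T'$, with $C_i$ compact irreducible curves, $\lambda_i\ge0$ and $T'$ diffuse.
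\end{lemma}

\begin{proof}
Near $\supp T$ there is a function $\psi\le0$, smooth off $Z$ and tending to $-\infty$ at $Z$, with $dd^c\psi\ge-C\omega$ off $Z$. For the curve part of $Z$ use the logarithm of the norm of a defining section, and at isolated points use a cut-off of $\log|z|$. Let $\chi$ be smooth, convex and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. The smooth functions $v_n=\chi(\psi/n)$ take values in $[0,1]$, tend pointwise to $1-\mathbf 1_Z$, and satisfy $dd^cv_n\ge-C'\omega/n$.

The measure $T\wedge dd^cv_n$ has integral zero, so its total variation is $O(1/n)$. From $\int T\wedge dd^c(v_n^2)=0$ we get $\int T\wedge dv_n\wedge d^cv_n=O(1/n)$. For smooth $f$, the Cauchy--Schwarz inequality now gives
\[
0=\int T\wedge dd^c(fv_n)=\int v_n\,T\wedge dd^cf+o(1).
\]
Thus $S=\mathbf 1_ZT$ is $dd^c$-closed. If $Z$ is a point, pairing with $dd^c|z|^2$ gives $S=0$. So $T$ has no atoms.

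Near a regular point of the curve part, write $Z=\{w=0\}$ in coordinates $(z,w)$. Pairing $S$ with $dd^c(f|w|^2)$ gives $S\wedge i\,dw\wedge d\bar w=0$. By positivity, $S=\mu\, i\,dw\wedge d\bar w$ for a positive measure $\mu$ on $Z$. The equation $dd^cS=0$ says that $\mu$ is harmonic in $z$. So $S=g[Z]$, with $g\ge0$ harmonic on the regular part of the curve. On a noncompact irreducible component, $g$ vanishes on an open set, hence identically. On a compact one, $g$ is a nonnegative harmonic function on a compact Riemann surface minus a finite set, hence constant.

Finally, $T$ has finite mass and no atoms, so it charges at most countably many compact irreducible curves. Subtracting its restrictions to these curves leaves a diffuse current.
\end{proof}

\section{Diffuse currents have potentials}

\begin{theorem}\label{pot}
Let $T$ be a diffuse current supported in a sublevel domain $\Omega$. Then $T=dd^cu$ on $\Omega$, for a psh function $u\le0$ that tends to $0$ at $\partial\Omega$. In particular, $T$ is closed.
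\end{theorem}

We first approximate $T$ by smooth positive forms, keeping a one-sided bound on $dd^c$.

\begin{lemma}\label{approx}
Let $T$ be a diffuse current supported in an open set $D\Subset X$. There are smooth $(1,1)$-forms $G_j\ge0$ with compact support in $D$, and numbers $\varepsilon_j\ge0$ tending to $0$, such that $G_j\to T$ weakly and
\[
dd^cG_j\ge-\varepsilon_j\,dV .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the cone of smooth semipositive $(1,1)$-forms with compact support in $D$. Let $\mathcal B$ be the separable Banach space of continuous real $(1,1)$-forms on $\overline D$, and give $\mathcal B^*$ the weak-$*$ topology. Consider the convex cone
\[
\mathcal C=\{(G,\varepsilon):\ G\in\mathcal G,\ \varepsilon\ge0,\ dd^cG\ge-\varepsilon\,dV\}\subset\mathcal B^*\times\R .
\]
It suffices to show that $(T,0)$ lies in the closure of $\mathcal C$. Indeed, testing against $\omega$ and a countable dense subset of $\mathcal B$ then gives a sequence of bounded mass converging to $(T,0)$.

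Suppose that this fails. By the Hahn--Banach theorem there are $\beta\in\mathcal B$ and $A\in\R$ with
\begin{equation}\label{sep}
\int T\wedge\beta<0,\qquad \int G\wedge\beta+A\varepsilon\ge0\quad\text{for all }(G,\varepsilon)\in\mathcal C .
\end{equation}
Since $(0,1)\in\mathcal C$, we have $A\ge0$. Increasing $\beta$ slightly, we may assume that it is smooth on $X$. For real $f\in C(\overline D)$ put
\[
p(f)=\inf\Big\{\int G\wedge\beta+A\varepsilon:\ G\in\mathcal G,\ \varepsilon\ge0,\ f\le\varepsilon+\frac{dd^cG}{dV}\ \text{on }\overline D\Big\}.
\]
Taking $G=0$ gives $p(f)\le A\max(\sup f,0)$. If $(G,\varepsilon)$ is admissible for $f$, then $(G,\varepsilon+\|f\|_\infty)\in\mathcal C$; hence $p(f)\ge-A\|f\|_\infty$. So $p$ is finite, and it is sublinear.

Choose a linear functional $\mu\le p$. It is nonpositive on nonpositive functions, so it is a positive measure. For $G\in\mathcal G$ it satisfies $\mu(dd^cG/dV)\le\int G\wedge\beta$. This says that the distribution $\psi$ on $D$ defined by $\langle\psi,f\,dV\rangle=-\mu(f)$ satisfies $\beta+dd^c\psi\ge0$.

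Fix $\eta>0$ and apply Lemma \ref{reg}(b) with $K=\supp T$, obtaining $Z$ and $\psi'$. Let $\kappa$ be smooth and convex, constant on $(-\infty,-1]$, with $\kappa'=1$ on $[1,\infty)$. Then $\kappa(\psi'+n)$ extends smoothly across $Z$, and
\[
dd^c\kappa(\psi'+n)\ge-\kappa'(\psi'+n)\,(\beta+2\eta\omega).
\]
Pairing with $T$ gives $\int\kappa'(\psi'+n)\,T\wedge(\beta+2\eta\omega)\ge0$. By Lemma \ref{cut}, $T$ has no mass on $Z$. Letting $n\to\infty$ and then $\eta\to0$, we obtain $\int T\wedge\beta\ge0$. This contradicts \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pot}]
Adding a constant to $\phi$, we may assume that $\Omega$ is a component of $X_0$. Choose $a<b<0$ with $\supp T\subset X_a$. Take $G_j$ and $\varepsilon_j$ from Lemma \ref{approx}, with $D=X_a$. The masses $\int G_j\wedge\omega$ are bounded. Fix a smoothly bounded open set $Q\Subset X$ containing $\{\phi\le1\}$. All constants below are independent of $j$.

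\smallskip
\emph{Step 1: smoothing the boundary.}
There are smooth functions $\rho_j$ on $Q$, having $0$ as a regular value, and numbers $0<\eta_j\le1$ tending to $0$, such that
\begin{equation}\label{rho}
\phi-\eta_j\le\rho_j\le\phi,\qquad dd^c\rho_j\ge-\eta_j\omega,\qquad\Delta\rho_j\ge0 .
\end{equation}
To see this, fix $\sigma\in C^\infty(\overline Q)$ with $\Delta\sigma=1$. If $\rho$ is given by Lemma \ref{reg}(a) for $K=\overline Q$, then $\Delta(\rho+\eta\sigma)\ge0$. Subtract from $\rho+\eta\sigma$ a suitable constant of size $O(\eta)$, chosen with Sard's theorem, and let $\eta\to0$.

The sets $Q_j=\{\rho_j<0\}$ are smoothly bounded, and $X_0\subset Q_j\subset X_1$. Let $\zeta\in C_c^\infty(Q)$ be nonnegative and equal to $1$ on $X_1$. Stokes' theorem and \eqref{rho} give
\begin{equation}\label{flux}
\int_{\partial Q_j}d^c\rho_j\wedge\omega
=\int_{Q_j}\big(dd^c\rho_j\wedge\omega-\rho_j\,dd^c\omega\big)
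\le\int_Q\rho_j\,dd^c(\zeta\omega)-\int_{Q_j}\rho_j\,dd^c\omega\le C .
\end{equation}

\smallskip
\emph{Step 2: the Dirichlet problem.}
Let $u_j\in C^\infty(\overline{Q_j})$ solve
\[
dd^cu_j\wedge\omega=G_j\wedge\omega\ \text{ in }Q_j,\qquad u_j=0\ \text{ on }\partial Q_j .
\]
Let $\tilde u_j$ solve the same problem on $Q$. By the maximum principle, $\tilde u_j\le0$ on $Q$ and $\tilde u_j\le u_j\le0$ on $Q_j$. If $\Delta^*w=1$ in $Q$ and $w=0$ on $\partial Q$, then $\int_Q\tilde u_j\,dV=\int_Qw\,G_j\wedge\omega$. Hence
\begin{equation}\label{L1}
\|u_j\|_{L^1(Q_j)}\le\|\tilde u_j\|_{L^1(Q)}\le C .
\end{equation}
On $Q\cap\{\phi>a\}$ we have $\Delta\tilde u_j=0$. Interior estimates give $u_j\ge\tilde u_j\ge-C'$ on the compact set $\{\phi=b\}$, where also $\rho_j\le b$. Put $A=C'/|b|$. The maximum principle applied to $A\rho_j-u_j$ yields
\begin{equation}\label{barrier}
A\rho_j\le u_j\le0\quad\text{on }Q_j\cap\{\phi>b\}.
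\end{equation}
Therefore $du_j=f_j\,d\rho_j$ at the points of $\partial Q_j$, with $f_j$ smooth and $0\le f_j\le A$.

\smallskip
\emph{Step 3: the Hodge index identity.}
As forms on $\partial Q_j$ we have $d^cu_j=f_j\,d^c\rho_j$, and hence
\[
d^cu_j\wedge dd^cu_j=f_j^2\,d^c\rho_j\wedge dd^c\rho_j .
\]
For a semipositive $(1,1)$-form $\gamma$, the form $d^c\rho_j\wedge\gamma$ is nonnegative on the oriented boundary. So \eqref{rho} and \eqref{flux} give
\[
\int_{Q_j}(dd^cu_j)^2=\int_{\partial Q_j}f_j^2\,d^c\rho_j\wedge dd^c\rho_j
\ge-A^2\eta_j\int_{\partial Q_j}d^c\rho_j\wedge\omega\ge-CA^2\eta_j .
\]
The form $\gamma_j=G_j-dd^cu_j$ satisfies $\gamma_j\wedge\omega=0$. Since $G_j$ has compact support in $Q_j$, \eqref{prim} gives
\[
\int_{Q_j}|\gamma_j|^2dV=-\int_{Q_j}G_j^2+2\int_{Q_j}u_j\,dd^cG_j-\int_{Q_j}(dd^cu_j)^2 .
\]
Here $G_j^2\ge0$. Also $u_j\,dd^cG_j\le\varepsilon_j|u_j|\,dV$, because $u_j\le0$. By \eqref{L1},
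\[
\int_{Q_j}|\gamma_j|^2dV\le2C\varepsilon_j+CA^2\eta_j\longrightarrow0 .
\]

\smallskip
\emph{Step 4: the limit.}
By \eqref{L1}, a subsequence of $(u_j)$ converges on $X_0$ to a distribution $u\le0$. By Step 3, $dd^cu=T$. So $u$ is a psh function, pluriharmonic off $\supp T$. By \eqref{barrier}, $A\phi\le u\le0$ on $\{b<\phi<0\}$. Hence $u$ tends to $0$ at $\partial\Omega$.
\end{proof}

Smooth forms in $\mathcal H$ are diffuse. Applying the theorem to $T=dd^cw$ and putting $H=w-u$ gives the following.

\begin{cor}\label{harm}
Let $w$ be a smooth psh function on a sublevel domain $\Omega$ such that $dd^cw$ has compact support in $\Omega$. There is a pluriharmonic function $H$ on $\Omega$ such that $H-w$ tends to $0$ at $\partial\Omega$.
\end{cor}

\section{The dichotomy}

We use two known results on the Levi problem.
\begin{itemize}
\item[(L1)] (Grauert, Narasimhan \cite{Na}.) A complex manifold with a continuous exhaustion that is strictly psh outside a compact set is a proper modification of a Stein space at finitely many points.
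\item[(L2)] (\cite[Lemma 2.1]{MS}.) If $\phi(\Sigma^0)$ contains no half-line $(a,\infty)$, then $X$ is a proper modification of a Stein space.
\end{itemize}

\begin{prop}\label{stein}
If $X$ carries no nonzero diffuse current, then $X$ is of type {\rm(I)} and $\Sigma^k=E$ for all $k$.
\end{prop}

\begin{proof}
Suppose that, for some $a$, every level $\{\phi=c\}$ with $a\le c\le a+1$ supports a current $T_c\in\mathcal H$ with $\int T_c\wedge\omega=1$. Let $T\in\mathcal H$ be a weak limit of a subsequence of $\frac1n\sum_{i=1}^nT_{a+i/n}$. Then $\phi_*(T\wedge\omega)$ is Lebesgue measure on $[a,a+1]$. Every compact irreducible curve lies in a level of $\phi$, so $T$ is nonzero and diffuse. This is excluded.

Hence there are arbitrarily large $c$ such that $Y=\{\phi=c\}$ supports no nonzero element of $\mathcal H$. For such $c$, some $\sigma\in C^\infty(X)$ is strictly psh near $Y$. This is Sibony's duality argument \cite{Si}. If there were no such $\sigma$, the subspace $\{dd^c\sigma\}$ of the space of continuous real $(1,1)$-forms along $Y$ would miss the open cone of positive forms. A separating functional would be a nonzero element of $\mathcal H$ supported in $Y$.

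Now (L1) applies to each component of $X_c$, with the exhaustion $\sigma+1/(c-\phi)$. So $X$ contains at most countably many compact irreducible curves. Moreover, for $x\in X_c\setminus E$ there are $g_1,g_2\in\mathcal O(X_c)$ that form coordinates at $x$. Lemma \ref{ext}, applied to $|g_1|^2+|g_2|^2$, gives $x\notin\Sigma^0$. Thus $\Sigma^0=E$, and $\phi(\Sigma^0)$ is countable. By (L2), $X$ is of type (I).

The Remmert reduction contracts the analytic set $E$ to a discrete set and is biholomorphic elsewhere. So $g_1,g_2$ can be chosen in $\mathcal O(X)$. Being holomorphically convex, $X$ has a smooth psh exhaustion. Adding $|g_1|^2+|g_2|^2$ to it shows that $\Sigma^\infty\subset E$.
\end{proof}

Suppose now that $T\neq0$ is diffuse, with support $S$ in a sublevel domain $\Omega$. Let $u$ be given by Theorem \ref{pot}. By the maximum principle, $u<0$. Put
\begin{equation}\label{collar}
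t_0=\max_Su\in[-\infty,0),\qquad N=\{x\in\Omega:\ u(x)>t_0\}.
\end{equation}
The function $u$ is pluriharmonic on $\Omega\setminus S\supset N$, so $N$ is open. As $u$ tends to $0$ at $\partial\Omega$, the set $\Omega\setminus N$ is compact. For $t>t_0$, the set $\{u\ge t\}$ is closed in $\Omega$ and disjoint from $S$. It follows that $u\colon N\to(t_0,0)$ is proper. No component of $N$ is compact, so $u$ is nonconstant, hence open, on each of them. Thus each component of $N$ is a tube over $(t_0,0)$.

\begin{prop}\label{flat}
Suppose that $X$ carries a nonzero diffuse current. Then $(dd^cv)^2=0$ for every continuous psh function $v$ on $X$, and $\Sigma^k=X$ for all $k$. Moreover, every sublevel domain carries a nonzero diffuse current.
\end{prop}

\begin{proof}
Take $\Omega$, $u$ and $N$ as above, with $\Omega$ arbitrarily large. For nonnegative $\chi\in C_c^\infty((t_0,0))$, the form $\chi(u)\,du\wedge d^cu$ is smooth, semipositive, closed and compactly supported. Its pairing with $dd^cv$ is therefore zero. So the positive measure $dd^cv\wedge du\wedge d^cu$ vanishes on $N$.

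Let $t_0<t_1<t_2<0$. Let $\zeta\ge0$ be smooth, with $\zeta=1$ on $(-\infty,t_1]$ and $\zeta=0$ on $[t_2,\infty)$. Then $\zeta(u)\in C_c^\infty(\Omega)$. The Bedford--Taylor definition $(dd^cv)^2=dd^c(v\,dd^cv)$ \cite{BT} gives
\[
\int\zeta(u)\,(dd^cv)^2=\int_Nv\,\zeta''(u)\,dd^cv\wedge du\wedge d^cu=0 .
\]
Letting $t_1\to0$ and enlarging $\Omega$, we get $(dd^cv)^2=0$ on $X$. So $v$ is nowhere strictly psh, and $\Sigma^0=X$.

If a sublevel domain carried no nonzero diffuse current, Proposition \ref{stein} applied to it would give a continuous psh function on it that is strictly psh somewhere. Lemma \ref{ext} would then contradict $\Sigma^0=X$.
\end{proof}

\section{Proof of Theorem \ref{A}}

The next lemma is a form of a theorem of Nishino \cite{Ni}. We deduce it from Theorem \ref{pot} by the Castelnuovo--de Franchis argument.

\begin{lemma}\label{fib}
If some open set $V\subset X$ has a proper holomorphic submersion $f$ onto a disc, then $X$ is of type {\rm(II)}.
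\end{lemma}

\begin{proof}
Shrinking the disc, assume that $V\Subset X$. Let $\Omega$ be any sublevel domain containing $\overline V$. Take distinct points $z_1,z_2$ of the disc and put $C_i=f^{-1}(z_i)$. Let $p_i$ be a smooth subharmonic function equal to $\log|z-z_i|$ outside a small disc around $z_i$. Let $u_i$ be the potential of $f^*dd^cp_i$ given by Theorem \ref{pot}. Put
\[
g_i=u_i+\big(\log|f-z_i|-p_i\circ f\big),
\]
where the bracket is extended by zero outside $V$. Then $g_i$ is pluriharmonic on $\Omega\setminus C_i$, the difference $g_i-\log|f-z_i|$ is pluriharmonic on $V$, and $g_i$ tends to $0$ at $\partial\Omega$. So $g_i\colon\Omega\to[-\infty,0)$ is continuous and proper. Also, $\partial g_i$ is a closed meromorphic $1$-form with polar set $C_i$.

On $V$ both forms $\partial g_i$ are multiples of $df$, because the fibres of $f$ are compact. Hence $\partial g_1\wedge\partial g_2=0$ on $\Omega$, and $\partial g_1=m\,\partial g_2$ for a meromorphic function $m$. It has a pole along $C_1$ and a zero along $C_2$, so it is nonconstant. Differentiating gives $dm\wedge\partial g_2=0$.

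Locally $g_2=\log|q|$ with $q$ holomorphic and nonconstant, and $dm\wedge dq=0$. It follows that $q$ is constant on every irreducible curve germ along which $m$ has a constant value $t\in\PP^1$. Indeed, at a general point of such a curve we can write $m-t$ (or $1/m$) as $w^l$, where $w$ is a coordinate defining the curve; then $dw\wedge dq=0$.

If $x$ were a point of indeterminacy of $m$, infinitely many distinct curve germs at $x$ would lie in $\{q=q(x)\}$, which is impossible. So $m\colon\Omega\to\PP^1$ is holomorphic. The function $g_2$ is constant on the connected components of its fibres, which are therefore compact. The Stein factorization theorem for maps with compact fibre components \cite{Ca} gives a proper holomorphic map with connected fibres from $\Omega$ onto a Riemann surface $R_\Omega$.

Since $\Omega$ is noncompact, so is $R_\Omega$. The fibres are thus exactly the maximal connected compact analytic subsets of $X$ that meet $\Omega$. An inclusion $\Omega\subset\Omega'$ therefore induces an open embedding $R_\Omega\subset R_{\Omega'}$, and the preimage of $R_\Omega$ in $\Omega'$ is $\Omega$. Taking the union over an exhausting sequence of sublevel domains proves the lemma.
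\end{proof}

\begin{lemma}\label{tube}
Suppose that $X$ is not of type {\rm(II)}. Then every open set $W\subset X$ which is a tube, with function $h\colon W\to I$, is a Grauert tube. Every psh function on $W$ is a convex function of $h$.
\end{lemma}

\begin{proof}
The function $h$ is open. Its critical set is the analytic set $\{\partial h=0\}$, on whose irreducible components $h$ is constant. By properness, the critical values form a closed discrete subset of $I$.

\smallskip
\emph{Dense leaves.}
Let $Y$ be a component of a regular level. Its Levi foliation is defined by the closed nonvanishing form $d^ch|_Y$, which is not exact because $Y$ is compact. Suppose that its group of periods is $\lambda\mathbb Z$. Then
\[
\exp\Big(\frac{2\pi}{\lambda}\int(dh+i\,d^ch)\Big)
\]
is a proper holomorphic submersion from a neighbourhood of $Y$ onto an annulus. This contradicts Lemma \ref{fib}. So the group of periods is dense in $\R$.

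Choose a vector field $\xi$ on $Y$ with $d^ch(\xi)=1$. Its flow permutes the leaves transitively, and the stabilizer of a leaf is the group of periods. Hence every leaf is dense in $Y$. A psh function defined near $Y$ is constant on the leaf through a point where its restriction to $Y$ is maximal. By upper semicontinuity it is constant on $Y$.

\smallskip
\emph{Connected levels.}
Let $r\in I$. Choose $J=(s,t)\Subset I$ containing $r$, with no critical value in $J\setminus\{r\}$. Let $W'$ be a component of $h^{-1}(J)$; it maps onto $J$. For a suitable convex function of $h$, the surface $W$ is weakly complete and $W'$ is one of its sublevel domains. Each component of $W'\cap\{h>r\}$ is a smooth fibre bundle over $(r,t)$, with connected fibres.

Suppose that there are two such components $V_1\ne V_2$. Let $\kappa$ be a smooth convex function vanishing near $-\infty$, with $\kappa''\not\equiv0$ compactly supported in $(r,t)$. Put $w=\kappa(h)$ on $V_1$ and $w=0$ on the rest of $W'$. Corollary \ref{harm}, applied in $W$, gives a pluriharmonic function $H$ on $W'$. As $h\to t$, it tends to $\kappa(t)>0$ in $V_1$ and to $0$ in $V_2$.

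By the previous step, $H=\ell(h)$ on $V_2$ for a smooth function $\ell$. The equation $dd^cH=0$ makes $\ell$ affine. By analytic continuation $H=\ell(h)$ on all of $W'$, which is incompatible with the two different limits.

So $W'\cap\{h=r'\}$ is connected for $r<r'<t$. Replacing $h$ by $-h$ gives the same for $s<r'<r$. Since $h$ is open, $W'\cap\{h=r\}$ is the decreasing intersection of the compact connected sets $\overline{W'\cap\{r<h<r+\delta\}}$, so it is connected too. Hence the space of connected components of the levels of $h$ is a covering space of $I$. It is connected because $W$ is, so it has one sheet.

\smallskip
\emph{Psh functions.}
We argue as in \cite{DT}. Let $v$ be psh on $W$ and put $g(r)=\max_{\{h=r\}}v$. By the maximum principle on the sets $h^{-1}([r_1,r_2])$, the function $g$ is convex. It is finite because $v\not\equiv-\infty$. The psh functions $v$ and $g\circ h$ agree on all regular levels. So they agree almost everywhere, and therefore everywhere.
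\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The maximal rank of a holomorphic map $X\to\C^2$ is $2$ in case (I) and $1$ in case (II). It is $0$ in cases (IIIa) and (IIIb), since holomorphic functions are constant on a compact hypersurface with dense leaves. The surface has two ends in case (IIIa) and one in case (IIIb). So the cases are mutually exclusive, and the type does not depend on $\phi$.

By Propositions \ref{stein} and \ref{flat} and Lemma \ref{tube}, it remains to prove the following: if $X$ carries a nonzero diffuse current and is not of type (II), then (IIIa) or (IIIb) holds.

\smallskip
\emph{Claim.} Let $\min\phi<a<c$, and let $\Omega$ be a component of $X_c$ containing $\{\phi\le a\}$. Then either $\Omega$ is a tube, or $\Omega\cap\{\phi>a\}$ is a tube on which $\phi$ is a strictly increasing function of the defining pluriharmonic function.

\smallskip
By Proposition \ref{flat} there is a nonzero diffuse current with support $S\subset X_a$. Let $u$ be its potential on $\Omega$, and define $t_0$ and $N$ by \eqref{collar}.

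Suppose first that $N$ is disconnected, and let $N_1$ be one of its components. Take $\kappa$ smooth and convex, vanishing near $-\infty$, with $\kappa''\not\equiv0$ compactly supported in $(t_0,0)$. Apply Corollary \ref{harm} to the function equal to $\kappa(u)$ on $N_1$ and to $0$ on $\Omega\setminus N_1$. We obtain a pluriharmonic function $H$ on $\Omega$. At $\partial\Omega$ it tends to $\kappa(0)>0$ along $N_1$ and to $0$ along the other components of $N$. By the maximum principle, $H$ is a proper map of $\Omega$ onto $(0,\kappa(0))$. So $\Omega$ is a tube.

Suppose next that $N$ is connected. By Lemma \ref{tube}, $\phi=g(u)$ on $N$, with $g$ convex and bounded on $(t_0,0)$. We have $g(t)\to c$ as $t\to0$. Let $g_0$ be the limit of $g$ at $t_0$, and let $L$ be the compact set $\Omega\setminus N$, which contains $S$. If $x_n\in N$ tends to a point of $L$, then $u(x_n)\to t_0$ by upper semicontinuity. Hence $\phi=g_0$ on $\partial L$, and $\phi\le g_0$ on $L$ by the maximum principle.

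Take $x\in S$ with $u(x)=t_0$. If $x$ were interior to $L$, then $u$ would have a local maximum at $x$ and would be constant near $x$. This is impossible, because $u$ is locally integrable and $x\in\supp dd^cu$. So $x\in\partial L$, and $g_0=\phi(x)<a$. Consequently $\Omega\cap\{\phi>a\}\subset N$. Since $g$ is convex and $g_0<a<c$, the set $\{g>a\}$ is an interval $(t_1,0)$ on which $g$ is strictly increasing. Thus $\Omega\cap\{\phi>a\}=\{u>t_1\}$. This set is connected, because the levels of $u$ in $N$ are connected. The claim follows.

\smallskip
Choose $a_n\downarrow\min\phi$ and $c_n\uparrow\infty$ such that $\{\phi\le a_1\}$ lies in a component $\Omega_n$ of $X_{c_n}$. After passing to a subsequence, the same alternative of the claim holds for all $n$. We obtain increasing tubes $h_n\colon W_n\to I_n$, where either $W_n=\Omega_n$ for all $n$, or $W_n=\Omega_n\cap\{\phi>a_n\}$ for all $n$. Their union $W$ is $X$ or $X\setminus M$ respectively.

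By Lemma \ref{tube}, both $h_{n+1}$ and $-h_{n+1}$ are convex functions of $h_n$ on $W_n$. After affine changes, the $h_n$ therefore glue to a pluriharmonic function $h$ on $W$. For $l\ge n$, the levels of $h_l$ are connected and $\phi$ is constant on them. So any such level that meets $W_n$ lies in $W_n$. Hence $h^{-1}(I_n)=W_n$, and $h\colon W\to\bigcup I_n$ is proper. By Lemma \ref{tube}, $W$ is a Grauert tube. In the second alternative the affine changes are increasing, and $\phi$ is a strictly increasing function of $h$.
\end{proof}

\section{Levi currents}

By Theorem \ref{A}, $X$ has a smooth psh exhaustion $\phi_0$. In case (I) this follows from holomorphic convexity. In case (II), with fibration $\pi\colon X\to R$, we take the pull-back of a smooth subharmonic exhaustion of $R$. In cases (IIIa) and (IIIb) we take a smooth convex function of $h$; in case (IIIb) we choose it to vanish near $M$ and extend it by zero.

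We shall use the following observation.
\begin{itemize}
\item[$(*)$] A nonzero convergent sum of compactly supported closed positive $(1,1)$-currents $T_n$ is a Levi current.
\end{itemize}
Indeed, if $v$ is continuous and psh, each $dd^c(vT_n)$ is a positive measure of total mass zero.

\begin{proof}[Proof of Theorem \ref{B}]
Let $T$ be a Levi current. From $T\wedge dd^c\phi_0=0$ and $T\wedge dd^ce^{\phi_0}=0$ we get $T\wedge d\phi_0\wedge d^c\phi_0=0$. By the Cauchy--Schwarz inequality, $T\wedge d\phi_0=T\wedge d^c\phi_0=0$. Hence, for $\chi\in C_c^\infty(\R)$ and smooth $f$,
\[
\int\chi(\phi_0)\,T\wedge dd^cf=\int T\wedge dd^c\big(\chi(\phi_0)f\big)=0 .
\]
A partition of unity on $\R$ thus writes $T$ as a locally finite sum of elements of $\mathcal H$. By Lemma \ref{cut},
\[
T=\sum\lambda_i[C_i]+T',
\]
where $T'$ is a locally finite sum of diffuse currents. By Theorem \ref{pot}, on each $X_c$ we have $T'=dd^cv_c$ with $v_c$ psh. In particular $T$ is closed.

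In case (I), $T'=0$ by Proposition \ref{flat}.

In case (II), $v_c$ is constant on the fibres of $\pi$, and is the pull-back of a subharmonic function on $\pi(X_c)$. The Laplacians of these functions define a positive measure on $R$. Since $R$ is open, this measure has a global subharmonic potential. Its pull-back $v$ satisfies $T'=dd^cv$.

In cases (IIIa) and (IIIb), every pluriharmonic function on $X_c$, for $c>\min\phi$, extends to $X$. In case (IIIa) it is an affine function of $h$, by Lemma \ref{tube}. In case (IIIb) it is constant on each level $\{\phi=c'\}$ with $\min\phi<c'<c$, and so it is constant by the maximum principle. We can therefore correct the $v_c$ successively, along a sequence $c\to\infty$, so that they glue to a psh function $v$ on $X$ with $T'=dd^cv$.

Conversely, let $v$ be psh on $X$, and suppose that $X$ is not of type (I). We claim that $dd^cv\wedge d\phi_0=0$. In case (II), both functions are pulled back from $R$, and the identity follows by regularizing locally on $R$. In cases (IIIa) and (IIIb), both are convex functions of $h$ on the tube, and it follows there by regularizing in one real variable. In case (IIIb) we also have $d\phi_0=0$ near $M$. So $\chi(\phi_0)\,dd^cv$ is closed for every $\chi\in C_c^\infty(\R)$, and $dd^cv$ is a locally finite sum of compactly supported closed positive currents. By $(*)$, all the currents listed in the theorem are Levi currents.
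\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Part (a) follows from Theorem \ref{A} and Lemma \ref{ext}.

(b) The inclusion $F\subset\Sigma$ follows from Theorems \ref{A} and \ref{B}. In cases (I) and (II), $\Sigma$ is a union of compact curves, so $F=\Sigma$. In these cases the compact set $\Sigma\cap\{\phi=c\}$ is also a union of compact irreducible curves. If it is nonempty, choose countably many of them, $C_i$, with dense union. For small enough $\lambda_i>0$, the Levi current $\sum\lambda_i[C_i]$ has exactly this set as its support.

In cases (IIIa) and (IIIb), the current $dd^c\max(h,t)$ on the tube is closed and positive. Its support is the whole compact level $\{h=t\}$, because $h-t$ changes sign near every point of that level. Extended by zero, it is a Levi current. So $F$ contains the tube. For $c>\min\phi$, the set $\{\phi=c\}$ consists of one or two levels of $h$, so it is the support of a Levi current. In case (IIIb), sum the currents $dd^c\max(h,t)$ over a countable dense set of values $t$, with positive weights making the total mass finite. By $(*)$ this is a Levi current, and its support is $\overline{X\setminus M}=X\setminus\inte M$.

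(c) The first hypothesis excludes type (I). Suppose that $X$ is of type (IIIa) or (IIIb), and that $v_1,v_2$ are $C^1$ psh functions with $dv_1\wedge dv_2\ne0$ on a nonempty open set $O$. Apply Theorem \ref{A} to the exhaustion $\phi+e^{v_1}$. Outside its minimum set, $v_1$ and $v_2$ are functions of one pluriharmonic function, so $dv_1\wedge dv_2=0$ there. Hence $\phi+e^{v_1}$ is constant on $O$. Then $e^{v_1}$ is plurisuperharmonic on $O$, and so is its logarithm $v_1$. Thus $v_1$ and $e^{v_1}$ are both pluriharmonic on $O$. This forces $dv_1=0$ on $O$, a contradiction.
\end{proof}

\begin{remark}
The statement on exact supports in Corollary \ref{C}(b) does not extend to all compact local maximum sets. In $\C\times\PP^1$, let
\[
K=\big(\{|z|=1\}\times\PP^1\big)\cup\big(\{|z|\le1\}\times\{0\}\big).
\]
This set contains a holomorphic disc through each of its points, so it is a local maximum set. By Theorem \ref{B}, the support of a Levi current on $\C\times\PP^1$ is a union of fibres $\{z\}\times\PP^1$. So $K$ is not such a support.
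\end{remark}

\begin{thebibliography}{MST}

\bibitem[Ba]{Ba} G. Bassanelli, \emph{A cut-off theorem for plurisubharmonic currents}, Forum Math. 6 (1994), 567--595.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[BM]{BM} F. Bianchi and S. Mongodi, \emph{On minimal kernels and Levi currents on weakly complete complex manifolds}, Proc. Amer. Math. Soc. 150 (2022), 3927--3939; arXiv:2102.05328.

\bibitem[BM2]{BM2} F. Bianchi and S. Mongodi, \emph{Generalized Levi currents and singular loci for families of plurisubharmonic functions}, J. Geom. Anal. (2024); arXiv:2207.04715.

\bibitem[Br]{Br} M. Brunella, \emph{On K\"ahler surfaces with semipositive Ricci curvature}, Riv. Mat. Univ. Parma 1 (2010), 441--450.

\bibitem[Bu]{Bu} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999), 287--302.

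\bibitem[Ca]{Ca} H. Cartan, \emph{Quotients of complex analytic spaces}, in: Contributions to Function Theory, Tata Institute, Bombay, 1960, 1--15.

\bibitem[CX]{CX} Z. Chen and B. Xiao, \emph{Regularity of plurisubharmonic exhaustions and related problems}, arXiv:2612.09791.

\bibitem[D1]{D1} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[D2]{D2} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[DT]{DT} Nguyen Quang Dieu and Nguyen Thi Minh Thao, \emph{Maximal plurisubharmonic functions on complex manifolds}, arXiv:2611.39606.

\bibitem[GR]{GR} H. Grauert and O. Riemenschneider, \emph{K\"ahlersche Mannigfaltigkeiten mit hyper-$q$-konvexem Rand}, in: Problems in Analysis, Princeton Univ. Press, 1970, 61--79.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

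\bibitem[La]{La} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999), 263--285.

\bibitem[MS]{MS} S. Mongodi and Z. Slodkowski, \emph{Domains with a continuous exhaustion in weakly complete surfaces}, Math. Z. 296 (2020), 1011--1019; arXiv:1904.03497.

\bibitem[MST]{MST} S. Mongodi, Z. Slodkowski and G. Tomassini, \emph{Weakly complete complex surfaces}, Indiana Univ. Math. J. 67 (2018), 899--935.

\bibitem[NR]{NR} T. Napier and M. Ramachandran, \emph{Structure theorems for complete K\"ahler manifolds and applications to Lefschetz type theorems}, Geom. Funct. Anal. 5 (1995), 809--851.

\bibitem[Na]{Na} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.

\bibitem[Ni]{Ni} T. Nishino, \emph{L'existence d'une fonction analytique sur une vari\'et\'e analytique complexe \`a deux dimensions}, Publ. Res. Inst. Math. Sci. 18 (1982), 387--419.

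\bibitem[Oh]{Oh} T. Ohsawa, \emph{Weakly 1-complete manifold and Levi problem}, Publ. Res. Inst. Math. Sci. 17 (1981), 153--164.

\bibitem[Ri]{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem[Si]{Si} N. Sibony, \emph{Levi problem in complex manifolds}, Math. Ann. 371 (2018), 1047--1067.

\bibitem[ST]{ST} Z. Slodkowski and G. Tomassini, \emph{Minimal kernels of weakly complete spaces}, J. Funct. Anal. 210 (2004), 125--147.

\end{thebibliography}

\end{document}
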